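\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\RH}{RH}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
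\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{}
\numberwithin{equation}{section}

\title{First integrals and the classification of jets of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification of singular foliations of $b^k$-type, due to Bischoff, del Pino and Witte. It covers their five descriptions of a $k$-th order foliation along a submanifold $W$, and their Riemann--Hilbert correspondence in both its parametrised and unparametrised forms, in every codimension.

The first integrals of such a foliation form a local system of truncated polynomial algebras on $W$. Tensoring it with the smooth functions on $W$ gives back the $k$-th order neighbourhood of $W$. This reduces the classification to that of local systems, using only calculus and standard facts about vector bundles.
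\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The vector fields tangent to a hypersurface $W\subset M$ are the sections of Melrose's $b$-tangent bundle \cite{Mel93}. Tangency of higher order makes sense only after an additional choice, and Scott \cite{Sco16} supplied one by fixing a jet of a defining function for $W$. Bischoff, del Pino and Witte \cite{BPW23} allowed the defining function to exist only locally, and $W$ to have any codimension. They classified the resulting singular foliations, near $W$, by representations of $\pi_1(W)$ in a group of jets of diffeomorphisms. The purpose of this article is to give an elementary proof of their classification.

Throughout, everything is smooth, $k$ and $l$ are positive integers, and $W$ is a connected manifold of dimension $m$ with base point $x$. It is embedded with codimension $l$ in a manifold $M$. Shrinking $M$, we assume that $W$ is closed in $M$.

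\subsection{$k$-th order foliations}
A singular foliation of $b^{k+1}$-type contains all vector fields away from $W$. Near each point of $W$ there are coordinates $(y_1,\dots,y_m,z_1,\dots,z_l)$, with $W=\{z=0\}$, in which it is spanned by
\begin{equation}\label{eq:model}
\partial_{y_a}\quad(1\le a\le m),\qquad z^\alpha\partial_{z_i}\quad(|\alpha|=k+1,\ 1\le i\le l).
\end{equation}
The first half of the classification recasts this structure in four other ways. The terms are recalled in Definition \ref{def:five}.

\begin{namedtheorem}[Theorem \ref{thm:equivalence}]
The following objects along $W\subset M$ are in bijection with one another:
\begin{enumerate}
\item singular foliations of $b^{k+1}$-type;
\item $k$-th order foliations, that is, involutive $k$-jets of distributions with leaf $W$;
\item foliations on the $k$-th order neighbourhood of $W$;
\item sheaves of invariant functions;
\item flat connections $TW\to\At^k(E)$, for a given tubular neighbourhood $E$.
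\end{enumerate}
\end{namedtheorem}

\subsection{Holonomy and Riemann--Hilbert}
Let $G_{k,l}=J^k\Diff(\RR^l,0)$ be the group of $k$-jets at the origin of diffeomorphisms of $\RR^l$ that fix the origin. The second half of the classification is the following.

\begin{namedtheorem}[Theorem \ref{thm:RH}]
Holonomy is a bijection from the isomorphism classes of germs of $k$-th order foliations of codimension $l$ along $W$ to $\Hom(\pi_1(W,x),G_{k,l})/G_{k,l}$. If the germs are fibred over $W$ and the fibre over $x$ is parametrised, it is a bijection to $\Hom(\pi_1(W,x),G_{k,l})$.
\end{namedtheorem}

Here the ambient germ is allowed to vary. Corollary \ref{cor:fixed} says which representations occur in a given $M$.

\subsection{First integrals}
The proof works with functions. Let $\N$ be the sheaf of $k$-jets of functions along $W$, and let $\C\subset\N$ consist of the jets that the foliation annihilates. In the model \eqref{eq:model} these are the polynomials in $z$ with constant coefficients. So $\C$ is a local system of algebras with stalk
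\[
R=\RR[z_1,\dots,z_l]/(z_1,\dots,z_l)^{k+1},
\]
and $\Aut(R)=G_{k,l}$. Once a tubular neighbourhood $E$ is chosen, we have
\begin{equation}\label{eq:key}
\Ocal_W\otimes_\RR\C\;\cong\;\N\;\cong\;\bigoplus_{i=0}^k\Sym^iE^*.
\end{equation}
Thus the local system recovers the neighbourhood on which the foliation lives. To realise a given local system, we take for $E^*$ a bundle of generators of the left-hand side. To realise an isomorphism of local systems, we restrict it to these generators and read it as a fibrewise polynomial map. These two steps make up the Riemann--Hilbert correspondence.

\subsection*{Relation to other work}
The two theorems are those of \cite[\S\S3.5, 4.2, 5.1]{BPW23}. The proof given there has three main steps. It integrates a splitting of the Atiyah algebroid of a principal $G_{k,l}$-bundle by Lie's second theorem, and deduces a Frobenius theorem from this. It realises representations through a model of the universal $G_{k,l}$-bundle. Finally, it uses a homotopy between tubular neighbourhoods to show that holonomy is well defined. Here the first step becomes a linear differential equation, and the second becomes the choice of a complement to a subbundle. The third is not needed, since $\C$ involves no choices.

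The sheaf $\C$, its local constancy, and the equality $\Aut(R)=G_{k,l}$ all appear in \cite{BPW23}, although $\C$ plays no part in the Riemann--Hilbert argument there. Our injectivity proof is a dual form of theirs. The expanded version \cite{BPW25}, as outlined in its introduction, also passes through flat connections on the principal bundle of $k$-frames. It adds topological and isotopy versions of the correspondence, which we do not treat.

Francis \cite{Fra23} independently classified the case $l=1$. He defines holonomy as the monodromy of a covering whose points are jets of submersions, and these are the local generators of $\C$. The intrinsic definition that we use is therefore his in codimension one. For regular foliations it is classical \cite{Hae62}. Fischer and Laurent-Gengoux \cite{FLG24} classify formal neighbourhoods of a leaf with an arbitrary transverse model, using diffeological groups of formal symmetries. As noted in \cite{BPW25}, the bijection on isomorphism classes also follows from their theory.

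A Frobenius theorem for infinitesimal neighbourhoods was proved in the holomorphic category by Nisoli \cite{Nis10}, by an induction on commuting vector fields. Flat connections recording finite transverse jets of holonomy are used by Liu \cite{Liu26}. Proposition \ref{prop:bundles}(a) is the commutative analogue of Batchelor's theorem \cite{Bat79}, and its proof is the standard splitting argument. What this article contributes is the use of \eqref{eq:key} to obtain the whole classification, in every codimension, without principal bundles or Lie groupoids. No result from the papers above is used in the proofs.

\subsection*{Structure of the article}
Section \ref{sec:algebras} describes bundles of algebras with fibre $R$. Section \ref{sec:foliations} proves the Frobenius theorem and the equivalence of the five descriptions. Section \ref{sec:RH} proves the Riemann--Hilbert correspondence.

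\section{Bundles of truncated polynomials}\label{sec:algebras}
In this section we describe the generators of $R$ (Subsection \ref{ssec:R}). We then show that bundles with fibre $R$, and their isomorphisms, come from vector bundles and maps between their total spaces (Subsection \ref{ssec:bundles}).

\subsection{Generators}\label{ssec:R}
If $B$ is an algebra isomorphic to $R$, we write $\m_B$ for its maximal ideal.

\begin{lemma}\label{lem:generators}
Let $u_1,\dots,u_l\in\m_B$. The homomorphism $R\to B$ given by $z_i\mapsto u_i$ is an isomorphism if and only if the $u_i$ form a basis of $\m_B/\m_B^2$.
\end{lemma}
\begin{proof}
The condition is necessary because the $z_i$ form a basis of $\m_R/\m_R^2$. If it holds, the monomials of degree $j$ in the $u_i$ span $\m_B^j/\m_B^{j+1}$ for every $j$. The homomorphism is then onto, and $\dim R=\dim B$.
\end{proof}

In particular $g\mapsto(g^{-1})^*$ is a group isomorphism $G_{k,l}\to\Aut(R)$. We use it to identify the two groups.

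\subsection{Bundles}\label{ssec:bundles}
An \textbf{$R$-bundle} is a vector bundle $B\to W$ with a fibrewise product that is locally isomorphic, as a bundle of algebras, to $W\times R$. The maximal ideals and their squares form subbundles $\m_B^2\subset\m_B$. A vector bundle $E\to W$ of rank $l$ gives the $R$-bundle
\[
N(E)=\bigoplus_{i=0}^k\Sym^iE^*.
\]
Its fibre at $w$ is the algebra of $k$-jets at $0$ of functions on $E_w$, each written as a polynomial of degree at most $k$.

A \textbf{fibred germ} $\Phi:E\to E'$ is a germ of diffeomorphism along the zero section $W$ that fixes $W$ pointwise and commutes with the projections. It induces an isomorphism of $R$-bundles $\Phi^*:N(E')\to N(E)$.

\begin{proposition}\label{prop:bundles}
\leavevmode
\begin{enumerate}
\item[(a)] Every $R$-bundle is isomorphic to $N(E)$ for some vector bundle $E$.
\item[(b)] Every isomorphism of $R$-bundles $\Theta:N(E')\to N(E)$ equals $\Phi^*$ for some fibred germ $\Phi$. On the fibre over $x$, we may require $\Phi$ to be any given germ $\psi:(E_x,0)\to(E'_x,0)$ with $\psi^*=\Theta_x$.
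\end{enumerate}
\end{proposition}
\begin{proof}
(a) Choose a subbundle of $\m_B$ complementary to $\m_B^2$, and let $E$ be its dual. The inclusion $E^*\to B$ extends multiplicatively to $N(E)\to B$. This is an isomorphism on each fibre by Lemma \ref{lem:generators}.

(b) Define a smooth, fibrewise polynomial map $\Phi:E\to E'$ by
\[
\lambda(\Phi(v))=(\Theta\lambda)(v),\qquad v\in E_w,\quad\lambda\in(E'_w)^*.
\]
It fixes $W$, because $\Theta$ preserves maximal ideals. The homomorphisms $\Phi^*$ and $\Theta$ agree on the generators $\lambda$, so they are equal. For the last assertion, note that $r=\psi-\Phi|_{E_x}$ has zero $k$-jet at $0$. Trivialise $E$ and $E'$ near $x$ and add $\chi(w)r(v)$ to $\Phi$, where $\chi$ is a bump function on $W$ with $\chi(x)=1$. This does not change $\Phi^*$.

It remains to see that $\Phi$ is a diffeomorphism near $W$. Its fibrewise linear part is invertible by Lemma \ref{lem:generators}. Fix a metric on $E$. By the inverse function theorem, $W$ is covered by tubes $\{v\in E|_U:|v|<\varepsilon\}$ on which $\Phi$ is an open embedding. In each fibre these tubes are nested, so $\Phi$ is an open embedding on their union.
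\end{proof}

\section{$k$-th order foliations}\label{sec:foliations}
We first recall the five descriptions (Subsection \ref{ssec:five}). Three of them are given by the same formula in coordinates, and this leads to a Frobenius theorem (Subsection \ref{ssec:frobenius}). The equivalence can then be checked on a local model (Subsection \ref{ssec:equivalence}).

\subsection{Setup}\label{ssec:five}
Let $\Ocal$ and $\X$ be the sheaves of functions and vector fields on $M$, and let $\I$ be the ideal of $W$. Consider the sheaves on $W$
\[
\N=\Ocal/\I^{k+1},\qquad \D=\{X\in\X: X\text{ is tangent to }W\}/\I^{k+1}\X.
\]
Vector fields tangent to $W$ preserve the powers of $\I$. Hence $\D$ inherits a Lie bracket and acts on $\N$ by derivations. A \textbf{local defining function} is a tuple $f=(f_1,\dots,f_l)$ of local sections of $\N$ that vanish on $W$ and whose differentials form a frame of the conormal bundle.

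A tubular neighbourhood identifies the germ of $M$ along $W$ with that of a vector bundle $E$. By Taylor's theorem, it identifies $\N$ with the sheaf of sections of $N(E)$. We write $\At^k(E)\subset\D$ for the classes of the vector fields that are projectable along $E\to W$.

\begin{definition}\label{def:five}
\leavevmode
\begin{enumerate}
\item A \textbf{singular foliation of $b^{k+1}$-type} is an $\Ocal$-submodule $\A\subset\X$ that equals $\X$ off $W$ and has the local form \eqref{eq:model} along $W$.
\item A \textbf{$k$-th order foliation} $\sigma$ is a $k$-jet of distribution along $W$ whose local representatives $\xi$ satisfy $\xi|_W=TW$ and $[\Gamma(\xi),\Gamma(\xi)]\subset\Gamma(\xi)+\I^{k+1}\X$.
\item A \textbf{foliation on the $k$-th order neighbourhood} is an $\N$-submodule $F\subset\D$ that is closed under the bracket and is locally spanned by $m$ sections restricting to a frame of $TW$.
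\item A \textbf{sheaf of invariant functions} is a subsheaf $\C\subset\N$ that is locally of the form $\RR[f]$, the polynomials with locally constant coefficients in a local defining function $f$.
\item A \textbf{flat connection} is an $\Ocal_W$-linear, bracket-preserving map $s:TW\to\At^k(E)$ such that $s(Y)$ projects to $Y$ for every $Y$.
\end{enumerate}
\end{definition}

\begin{remark}
These are the objects of \cite{BPW23}, where $\D$ is written $\Der(\N^k_W)$. The rank conditions in (2) and (3) are stated as in \cite{BPW25}. In \cite{BPW23}, (4) is a locally constant sheaf with stalk $R$, together with a homomorphism to $\N$ that sends local generators to a defining function. Such a homomorphism is injective by Lemma \ref{lem:generators}, so we keep only its image.
\end{remark}

\subsection{Frobenius theorem}\label{ssec:frobenius}
Fix a tubular neighbourhood $E$. In this subsection, $y$ denotes coordinates pulled back from $W$, and $z$ denotes linear coordinates on the fibres of $E$.

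\begin{lemma}\label{lem:graph}
Let $F$ be the image of $\Gamma(\xi)$ in $\D$, or the $\N$-span of $s(TW)$, respectively. These assignments are bijections from the objects (2), and from the objects (5), to the objects (3).
\end{lemma}
\begin{proof}
Both assignments are independent of coordinates, so we may work in a chart. Leaving the bracket conditions aside, each of the three objects amounts to a unique tuple
\begin{equation}\label{eq:graph}
X_a=\partial_{y_a}+\sum_iu_{ai}\,\partial_{z_i},\qquad u_{ai}\in\I/\I^{k+1},\quad 1\le a\le m.
\end{equation}
In (2), $\xi$ is the graph of a matrix of functions with $k$-jet $(u_{ai})$. In (3), the $\partial_y$-components of the $m$ generators form a matrix that is invertible along $W$, hence over $\N$, and inverting it gives the unique basis of the form \eqref{eq:graph}. In (5), $X_a=s(\partial_{y_a})$. The bracket $[X_a,X_b]$ has no $\partial_y$-component, so in each case the bracket condition says that $[X_a,X_b]=0$ in $\D$.
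\end{proof}

\begin{proposition}[Frobenius]\label{prop:frobenius}
Let $F$ be a foliation on the $k$-th order neighbourhood. Near each $w\in W$ there are coordinates $(y,f)$, with $W=\{f=0\}$, in which $X_a=\partial_{y_a}$ in $\D$ for all $a$. In particular, the $\partial_{y_a}$ span $F$.
\end{proposition}
\begin{proof}
Let $s$ correspond to $F$. The formula $\nabla_Yh=s(Y)h$ defines a linear connection on the finite-rank vector bundle $N(E)$. It is flat because $s$ preserves brackets. Hence there are parallel sections $f_1,\dots,f_l$ near $w$ whose values at $w$ are $z_1,\dots,z_l\in N(E)_w$. We regard them as fibrewise polynomial functions on $E$.

For every $Y$ we have $Y(f_i|_W)=(s(Y)f_i)|_W=0$, so $f_i$ vanishes on $W$ near $w$. It follows that $df_i=dz_i$ at $w$. Thus $(y,f)$ are coordinates near $w$, and $W=\{f=0\}$ there. Since $X_ay_b=\delta_{ab}$ and $X_af_i=0$ in $\N$, in these coordinates $X_a=\partial_{y_a}$.
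\end{proof}

\subsection{Equivalence}\label{ssec:equivalence}

\begin{theorem}\label{thm:equivalence}
The five kinds of objects in Definition \ref{def:five} are in bijection with one another. The bijections between the first four commute with diffeomorphisms preserving $W$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:graph}, it suffices to compare (1), (3) and (4). Any coordinates $(y,z)$ with $W=\{z=0\}$ give three local models:
\[
\A=\langle\partial_{y_1},\dots,\partial_{y_m}\rangle+\I^{k+1}\X,\qquad F=\langle\partial_{y_1},\dots,\partial_{y_m}\rangle,\qquad\C=\RR[z].
\]
Every object of these three kinds is locally a model. For (1) this is the definition, and for (3) it is Proposition \ref{prop:frobenius}. For (4), complete a defining function to a coordinate system.

The models satisfy
\[
F=\A/\I^{k+1}\X,\qquad\C=\{h\in\N:Fh=0\},\qquad\A=\{X\text{ tangent to }W:X\C=0\}.
\]
Indeed, all the $\partial_{y_a}$ annihilate $\sum_{|\alpha|\le k}h_\alpha(y)z^\alpha$ exactly when the $h_\alpha$ are locally constant. Likewise, $X$ annihilates $\RR[z]$ exactly when $Xz_i\in\I^{k+1}$ for all $i$. The three formulas make no reference to coordinates. They therefore define maps $(1)\to(3)\to(4)\to(1)$ that commute with diffeomorphisms, and going once around from any starting point gives the identity.
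\end{proof}

\subsection{Hypersurface Lie algebroids}
Let $l=1$. A Lie algebroid of rank $m+1$ over $M$ is of \textbf{$b^{k+1}$-type} if its anchor is invertible off $W$, has image $TW$ along $W$, and has determinant vanishing to order exactly $k+1$ along $W$.

\begin{corollary}
Taking the image of the anchor identifies these Lie algebroids, up to isomorphism over $M$, with the singular foliations of $b^{k+1}$-type.
\end{corollary}
\begin{proof}
Near a point of $W$, row reduction gives a frame with anchors $\partial_{y_a}+u_a\partial_z$, where $u_a\in\I$, and $g\partial_z$. The determinant is $g$, so $g$ is $z^{k+1}$ times a unit. The image therefore contains $\I^{k+1}\X$, and its quotient by $\I^{k+1}\X$ is an object of kind (3). By Theorem \ref{thm:equivalence}, the image is of $b^{k+1}$-type. It determines the algebroid, because the anchor is injective on sections. Conversely, for $l=1$ the generators \eqref{eq:model} form a basis, so they define such an algebroid.
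\end{proof}

\section{The Riemann--Hilbert correspondence}\label{sec:RH}
We define holonomy as the monodromy of the sheaf of invariant functions and state the correspondence (Subsection \ref{ssec:setup}). Surjectivity and injectivity then follow from the two parts of Proposition \ref{prop:bundles} (Subsections \ref{ssec:surjectivity} and \ref{ssec:injectivity}).

\subsection{Setup}\label{ssec:setup}
By a \textbf{local system} we mean a locally constant sheaf $\Lcal$ of $\RR$-algebras on $W$ with stalk isomorphic to $R$. Continuation along a path $c$ gives an isomorphism $T_c:\Lcal_{c(0)}\to\Lcal_{c(1)}$. We compose paths from right to left. A \textbf{framing} is an algebra isomorphism $\iota:\Lcal_x\to R$, and it gives the monodromy
\[
\rho:\pi_1(W,x)\to\Aut(R)=G_{k,l},\qquad\rho(\gamma)=\iota\circ T_\gamma\circ\iota^{-1}.
\]
We use the following fact from covering space theory \cite[\S2.5]{Sza09}.
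\begin{quote}
\emph{Monodromy is a bijection from isomorphism classes of framed local systems to $\Hom(\pi_1(W,x),\Aut(R))$. Changing the framing conjugates the monodromy.}
\end{quote}
Explicitly, $\rho$ is realised by the locally constant sections of $\widetilde W\times_\rho R$. An isomorphism $\theta_x:\Lcal'_x\to\Lcal_x$ that intertwines the monodromies extends to $W$ as $T_c\circ\theta_x\circ(T'_c)^{-1}$, where $c$ runs over paths starting at $x$.

For a local system $\Lcal$, the sheaf $\Ocal_W\otimes_\RR\Lcal$ consists of the sections of an $R$-bundle with fibres $\Lcal_w$. We identify bundles with their sheaves of sections.

\begin{lemma}\label{lem:key}
Let $M=E$ be a vector bundle over $W$. A subsheaf of algebras $\C\subset\N$ is a sheaf of invariant functions if and only if it is a local system and multiplication $\Ocal_W\otimes_\RR\C\to N(E)$ is an isomorphism.
\end{lemma}
\begin{proof}
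By Lemma \ref{lem:generators}, a tuple $f$ of sections of $N(E)$ over $U\subset W$ is a local defining function exactly when $z_i\mapsto f_i$ gives an isomorphism $U\times R\to N(E)|_U$. Both conditions therefore say that $\C$ is locally the sheaf of locally constant sections in such a trivialisation.
\end{proof}

We consider two classes of objects, as in \cite[\S5.1]{BPW23}.
\begin{itemize}
\item $J^k\Fol(W,l)$ consists of pairs $(M,\sigma)$, where $M$ is a germ of manifold containing $W$ with codimension $l$, and $\sigma$ is a $k$-th order foliation. Isomorphisms are germs of diffeomorphisms that fix $W$ pointwise and carry $\sigma$ to $\sigma'$.
\item $J^k\Fol_*(W,x,l)$ consists of triples $(E,\phi,\sigma)$, where $E$ is a vector bundle of rank $l$, $\phi:(\RR^l,0)\to(E_x,0)$ is a germ of diffeomorphism, and $\sigma$ is a $k$-th order foliation along the zero section. Isomorphisms are fibred germs $\Phi$ that carry $\sigma$ to $\sigma'$ and satisfy $\Phi\circ\phi=\phi'$.
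\end{itemize}
In both cases the invariant functions $\C$ of $\sigma$ form a local system, by Lemma \ref{lem:key}. In the second case $\C_x\cong N(E)_x$, so $\phi^*:N(E)_x\to R$ is a framing.

\begin{definition}
The \textbf{holonomy} $\RH(M,\sigma)$ is the conjugacy class of the monodromy of $\C$. The \textbf{parametrised holonomy} $\RH_*(E,\phi,\sigma)$ is the monodromy of $\C$ in the framing $\phi^*$.
\end{definition}

Since $\C$ depends only on $\sigma$, both are invariant under isomorphisms.

\begin{remark}
This agrees with the holonomy of \cite[\S4.3]{BPW23}. There, integrating $s$ along a path $c$ gives a $k$-jet $\hol_c:E_{c(0)}\to E_{c(1)}$, and a loop $\gamma$ is sent to $\phi^{-1}\circ\hol_\gamma\circ\phi$. In the coordinates of Proposition \ref{prop:frobenius} we have $s(\partial_{y_a})=\partial_{y_a}$. So $f\circ\hol_c=f$ for paths in the chart, which says that $T_c=(\hol_c^{-1})^*$. By concatenation this holds for all paths. Hence
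\[
\phi^*\circ T_\gamma\circ(\phi^*)^{-1}=\big((\phi^{-1}\circ\hol_\gamma\circ\phi)^{-1}\big)^*,
\]
and the two definitions coincide under our identification of $G_{k,l}$ with $\Aut(R)$.
\end{remark}

\begin{theorem}\label{thm:RH}
The following maps are bijections:
\begin{align*}
\RH_*&:J^k\Fol_*(W,x,l)/\text{\rm isomorphism}\longrightarrow\Hom(\pi_1(W,x),G_{k,l}),\\
\RH&:J^k\Fol(W,l)/\text{\rm isomorphism}\longrightarrow\Hom(\pi_1(W,x),G_{k,l})/G_{k,l}.
\end{align*}
\end{theorem}

\subsection{Surjectivity}\label{ssec:surjectivity}
Given $\rho$, take a framed local system $(\Lcal,\iota)$ with monodromy $\rho$. By Proposition \ref{prop:bundles}(a), we may identify $\Ocal_W\otimes_\RR\Lcal$ with $N(E)$ for some vector bundle $E$. By Lemma \ref{lem:key}, $\Lcal$ is then a sheaf of invariant functions on $E$. By Theorem \ref{thm:equivalence}, it comes from a $k$-th order foliation $\sigma$. Finally, Proposition \ref{prop:bundles}(b), applied over a point, writes $\iota:N(E)_x\to R$ as $\phi^*$ for a germ $\phi$. Thus $\RH_*(E,\phi,\sigma)=\rho$ and $\RH(E,\sigma)=[\rho]$. \qed

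\subsection{Injectivity}\label{ssec:injectivity}
Suppose that $(E,\phi,\sigma)$ and $(E',\phi',\sigma')$ have the same parametrised holonomy. Then there is an isomorphism of framed local systems $\C'\to\C$. By Lemma \ref{lem:key}, tensoring it with $\Ocal_W$ gives an isomorphism $\Theta:N(E')\to N(E)$ with
\[
\Theta(\C')=\C,\qquad\Theta_x=(\phi'\circ\phi^{-1})^*.
\]
Proposition \ref{prop:bundles}(b) provides a fibred germ $\Phi$ with $\Phi^*=\Theta$ and $\Phi\circ\phi=\phi'$. Since $\Phi^*\C'=\C$, Theorem \ref{thm:equivalence} shows that $\Phi$ carries $\sigma$ to $\sigma'$. So $\RH_*$ is injective.

If instead $\RH(M,\sigma)=\RH(M',\sigma')$, then $\C'$ and $\C$ are isomorphic as unframed local systems. Choose any tubular neighbourhoods $E$ and $E'$, and repeat the argument without the condition at $x$. This proves Theorem \ref{thm:RH}. \qed

\subsection{A fixed ambient manifold}
Let $\rho_1:\pi_1(W,x)\to\GL(\RR^l)$ denote the linear part of a representation $\rho$, and let $\nu_W$ be the normal bundle of $W$ in $M$.

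\begin{corollary}\label{cor:fixed}
Consider the singular foliations of $b^{k+1}$-type along $W\subset M$, up to germs of diffeomorphisms fixing $W$ pointwise. Holonomy identifies them with the conjugacy classes of those $\rho$ for which $\widetilde W\times_{\rho_1}\RR^l$ is isomorphic to $\nu_W$ as a vector bundle.
\end{corollary}
\begin{proof}
By Theorems \ref{thm:equivalence} and \ref{thm:RH}, we only have to determine which $\rho$ occur. Suppose that $\sigma$ has holonomy $\rho$. By Lemma \ref{lem:key}, the conormal bundle of $W$ is $\m_B/\m_B^2$ for $B=\Ocal_W\otimes_\RR\C$. The monodromy acts on $\m_R/\m_R^2=(\RR^l)^*$ by the dual of $\rho_1$, so the normal bundle is $\widetilde W\times_{\rho_1}\RR^l$. Conversely, if this bundle is isomorphic to $\nu_W$, then so is the bundle $E$ of Subsection \ref{ssec:surjectivity}. A tubular neighbourhood then transports the foliation from $E$ to $M$.
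\end{proof}

\end{document}
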